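\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Orientations and block and hole graphs]{Orientations and the generic rigidity of block and hole graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52C25, Secondary 05C10, 05C75}


\begin{abstract}
A block and hole graph is formed from a triangulated sphere by cutting out discs and bracing some of the openings with minimally rigid graphs. Cruickshank, Kitson and Power determined which of these graphs are minimally rigid in $\bR^3$ when there is only one block or only one hole. We give a short proof of their theorem. Hall's theorem provides an orientation in which every inner vertex has out-degree three, and a pigeonhole argument finds an edge whose contraction preserves this property. One induction then covers both cases, without critical cycles or graph division.
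\end{abstract}

\maketitle

\section{Introduction}

The rigidity theorems of Cauchy \cite{cau} and Dehn \cite{dehn} for convex polyhedra have a generic counterpart, due to Gluck \cite{glu}: the graph of a triangulated sphere is \emph{minimally $3$-rigid}. That is, its generic bar-joint frameworks in $\bR^3$ are infinitesimally rigid and cease to be so when any edge is deleted. There is a quick proof of this. A triangulated sphere can be reduced to $K_3$ by edge contractions, and Whiteley \cite{whi-vertex} showed that the inverse move, vertex splitting, preserves minimal $3$-rigidity.

Matters are harder once discs are cut out of the sphere, with some of the openings braced by rigid \emph{blocks} and the others left as \emph{holes}, since a badly chosen contraction can then destroy rigidity. Such graphs were studied by Whiteley \cite{whi-poly2} and by Finbow-Singh and Whiteley \cite{fin-whi}, who settled the case of one block and one hole, and the exchange of blocks with holes was studied in \cite{fin-ros-whi}. Cruickshank, Kitson and Power \cite{ckp} went on to treat one block with any number of holes, and one hole with any number of blocks. Later, Jord\'an \cite{jor} found a rank formula for the single block case, and Chen, Cruickshank and Kitson \cite{cck} refined the construction in \cite{ckp} and gave a pebble game test for minimal $3$-rigidity.

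\subsection{The main result}
Our purpose is to give a simpler proof of the main theorem of \cite{ckp}. The terms are defined in Sect.~\ref{Sect_BH} and Sect.~\ref{Sect_GI}.

\begin{theorem}[Cruickshank, Kitson and Power]\label{t:main}
For a block and hole graph $\hat{G}$ which has exactly one block, or exactly one hole, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\hat{G}$ is minimally $3$-rigid.
\item $\hat{G}$ is $(3,6)$-tight.
\item $\hat{G}$ can be obtained from $K_3$ by vertex splitting and isostatic block substitution.
\item The girth inequalities hold for $\hat{G}$.
\end{enumerate}
\end{theorem}

In \cite{ckp} the obstructions to contraction are identified as certain critical cycles. The graph is divided along such a cycle and the two parts are reassembled by block substitution. One induction of this kind is carried out for $(ii)$ and another for $(iv)$, and the outcome is then transferred to the single hole case. The proof below does not need to identify the obstructions. We draw the exceptional block or hole as the unbounded face and proceed in three steps.
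\begin{enumerate}
\item The girth inequalities and Hall's theorem give an orientation with out-degree $3$ at inner vertices and $0$ at outer vertices (Proposition \ref{p:orient}).
\item Either an outer edge borders a second non-triangular face, or the three edges leaving some vertex span two triangular faces (Lemma \ref{l:key}).
\item In each case there is a contraction under which the orientation is inherited (Lemma \ref{l:contract}).
\end{enumerate}
The labels of the faces play no part in steps (2) and (3), so the two halves of the theorem are proved together. Substitution is used only at the very end, to exchange standard blocks for the given ones. We therefore also obtain a construction of the discus and hole graph by vertex splitting alone. That refinement is due to \cite{cck}, where it is derived from Theorem \ref{t:main} and a further study of critical cycles.

Several ingredients are borrowed. The two kinds of contraction, the discus blocks and the count in Proposition \ref{p:girth} come from \cite{ckp}, as does the idea of comparing the length of the block boundary with the total size of the holes. For triangulations, our orientations are those underlying Schnyder woods \cite{sch,fra-oss}, and Schnyder's construction by edge expansion is the model for our $TT$ contraction. The passage from edge counts to orientations goes back to Hakimi \cite{hak}. In rigidity theory such an orientation is known to be necessary, and in general insufficient, for a pinned graph to be isostatic \cite{ssw}, and the $(3,0)$-tightness criterion of \cite{cck} is a condition of the same kind. The new point is step (2), which allows the orientation to carry the whole induction.

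From graph theory we use only Euler's formula, Hall's marriage theorem, and the fact that the boundary walk of every face of a $2$-connected plane graph is a cycle (see \cite{die}). The standard facts about rigidity which give $(iii)\Rightarrow(i)\Rightarrow(ii)$ are proved in the Appendix.

\section{Block and hole graphs}\label{Sect_BH}

We follow the terminology of \cite{ckp}, except that a cycle never has repeated vertices. The length of a cycle $c$ is $|c|$ and the boundary of a face $F$ is $\partial F$.

\subsection{Face graphs and blocks}

\begin{definition}
A \emph{face graph} is a simple $2$-connected graph $G$, embedded in the sphere, in which each non-triangular face carries one of the labels $B$ and $H$.
\end{definition}

These are exactly the labelled graphs which arise from triangulated spheres by deleting the interiors of non-overlapping triangulated discs. Indeed, such a deletion leaves every face bounded by a cycle, and conversely a face graph can be triangulated by placing a new vertex in each labelled face.

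\begin{definition}
Let $B_1,\dots,B_m$ be the $B$-labelled faces of a face graph $G$. A \emph{block and hole graph} on $G$ is a union $\hat{G}=G\cup\hat{B}_1\cup\dots\cup\hat{B}_m$ in which each $\hat{B}_i$ is minimally $3$-rigid, $G\cap\hat{B}_i=\partial B_i$, and distinct $\hat{B}_i$ share only vertices and edges of $G$. The $\hat{B}_i$ are its \emph{blocks} and the $H$-labelled faces are its \emph{holes}.
\end{definition}

As in \cite{ckp}, the graph $\hat{G}$ is not assumed to be simple. Any parallel edges are counted separately.

\begin{example}
For each $B$-labelled face add two new vertices, its \emph{poles}, and join both to every vertex on the boundary of that face. The result is the \emph{discus and hole graph} $G^\dagger$. It is simple, and its blocks are bipyramids. A bipyramid arises from $K_3$ by vertex splitting, and so is minimally $3$-rigid by Lemma \ref{l:split}.
\end{example}

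\subsection{Construction moves}
Let $v$ be a vertex of a simple graph, with distinct neighbours $x$ and $y$. A \emph{vertex splitting} adds a new vertex $u$ and the edges $uv,ux,uy$, and replaces some of the edges $vz$ with $z\notin\{u,x,y\}$ by $uz$. It is permitted to replace none, so joining a new vertex to the vertices of a $3$-cycle is a special case.

For an edge $uv$ of a simple graph $J$, write $J/uv$ for the graph formed by contracting $uv$ and merging parallel edges. If $u$ and $v$ have exactly two common neighbours then $J$ is obtained from $J/uv$ by a vertex splitting.

An \emph{isostatic block substitution} is a move $R\cup K\to R\cup K'$, where $K$ and $K'$ are minimally $3$-rigid graphs on at least three vertices and $R\cap K=R\cap K'$. Every block and hole graph on $G$ is obtained from $G^\dagger$ by one such move for each block.

\subsection{Freedom numbers}
The \emph{freedom number} of a graph $J$ is $f(J)=3|V(J)|-|E(J)|$. It satisfies
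\[
f(J\cup J')=f(J)+f(J')-f(J\cap J').
\]
A simple graph $J$ is \emph{$(3,6)$-tight} if $f(J)=6$ and every subgraph with at least two edges has freedom number at least $6$.

A cycle $c$ on the sphere bounds two open discs, which we call its \emph{sides}. For a side $D$ let $V_D$ and $E_D$ be the sets of vertices and edges lying in $D$, so that those of $c$ are excluded, and put
\[
\delta(D)=|E_D|-3|V_D|.
\]
For a graph drawn in the plane, \emph{inside $c$} means in the bounded side $D$, and we then write $\delta(c)$ for $\delta(D)$.

\begin{lemma}\label{l:euler}
Let $D$ be a side of a cycle $c$ in a $2$-connected graph embedded in the sphere. Then, summing over the faces in $D$,
\begin{equation}\label{e:euler}
|c|-3=\delta(D)+\sum_{F\subseteq D}(|\partial F|-3).
\end{equation}
\end{lemma}

\begin{proof}
By Euler's formula there are $|E_D|-|V_D|+1$ faces in $D$, and their boundary lengths add up to $2|E_D|+|c|$.
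\end{proof}

\begin{lemma}\label{l:2conn}
Let $C$ be a cycle in a simple planar graph $J$. If $f(J')\geq f(J)$ for every subgraph $J'$ of $J$ containing $C$, then $J$ is $2$-connected.
\end{lemma}

\begin{proof}
Otherwise $J=J'\cup J''$, where $C\subseteq J'$, the intersection $J'\cap J''$ is empty or a single vertex, and $J''$ has a vertex outside $J'$. A simple planar graph has freedom number $3$ if it has one vertex, and at least $5$ if it has more. Hence $f(J'')>f(J'\cap J'')$, which gives the contradiction $f(J)>f(J')$.
\end{proof}

\section{Orientations and edge contraction}\label{Sect_OC}

\subsection{$3$-oriented graphs}
Let $G$ be a simple plane graph whose unbounded face is bounded by a cycle $C$. The vertices and edges of $G$ which are not in $C$ are called \emph{inner}.

\begin{definition}
A \emph{$3$-orientation} of $G$ is an orientation of the inner edges such that each inner vertex is the tail of exactly three edges and each vertex of $C$ is the tail of none. When equipped with one, $G$ is called a \emph{$3$-oriented graph}.
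\end{definition}

Note that $C$ then has no chords, as a chord could not be given a tail.

\begin{lemma}\label{l:basic}
Let $G$ be a $3$-oriented graph.
\begin{enumerate}[(i)]
\item $G$ is $2$-connected.
\item The sum of $|\partial F|-3$ over the bounded faces $F$ is $|C|-3$.
\item If $c$ is a $3$-cycle then every face inside $c$ is triangular, and no edge inside $c$ has its tail on $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C\subseteq J\subseteq G$ then each inner edge in $J$ has its tail at an inner vertex in $J$. So $f(J)\geq f(C)$, with equality for $J=G$, and $(i)$ follows from Lemma \ref{l:2conn}.

For any cycle $c$, each vertex inside $c$ is the tail of exactly three edges, all inside $c$. Thus $\delta(c)$ is the number of edges inside $c$ whose tails are on $c$. In particular $\delta(C)=0$, and \eqref{e:euler} gives $(ii)$. If $|c|=3$ then the terms on the right of \eqref{e:euler} are nonnegative and have sum zero, which gives $(iii)$.
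\end{proof}

\subsection{The key lemma}

\begin{definition}
An edge $uv$ of a $3$-oriented graph is \emph{admissible} if it is of one of the following two types.
\begin{itemize}
\item[$(TT)$] It lies in two bounded triangular faces $uvx$ and $uvy$, and the three edges with tail $u$ are $uv$, $ux$ and $uy$ (see Fig.~\ref{f:TT}).
\item[$(BH)$] It lies in $C$ and in a bounded non-triangular face.
\end{itemize}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.9,
  dot/.style={circle,fill,inner sep=1.4pt}]
\node[dot,label=below:$v$] (v) at (0,0) {};
\node[dot,label=above:$u$] (u) at (0,1.4) {};
\node[dot,label=left:$x$] (x) at (-1.3,0.6) {};
\node[dot,label=right:$y$] (y) at (1.3,0.6) {};
\draw (x)--(v)--(y);
\draw[->,very thick] (u)--(v);
\draw[->,very thick] (u)--(x);
\draw[->,very thick] (u)--(y);
\draw[->] (-0.9,2.1)--(u);
\draw[->] (0.9,2.1)--(u);
\node at (3,0.9) {$\longrightarrow$};
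\node[dot,label=below:$v$] (w) at (6,0) {};
\node[dot,label=left:$x$] (a) at (4.7,0.6) {};
\node[dot,label=right:$y$] (b) at (7.3,0.6) {};
\draw (a)--(w)--(b);
\draw[->] (5.1,2.1)--(w);
\draw[->] (6.9,2.1)--(w);
\end{tikzpicture}
\caption{Contracting an admissible edge of type $TT$ changes no out-degree at the surviving vertices.}
\label{f:TT}
\end{figure}

\begin{example}
Consider the antiprism with outer cycle $v_1\dots v_r$, inner cycle $u_1\dots u_r$ and edges $u_iv_i$, $u_iv_{i+1}$, where indices are taken modulo $r$. Directing edges from $u_i$ to $v_i$, $v_{i+1}$ and $u_{i+1}$ gives a $3$-orientation, and each edge $u_iv_{i+1}$ is admissible of type $TT$.
\end{example}

\begin{lemma}\label{l:key}
Every $3$-oriented graph $G\neq K_3$ has an admissible edge.
\end{lemma}

\begin{proof}
Suppose that there is none of type $BH$. Call an edge a \emph{leg} if exactly one of its ends is on $C$. Let $L$ be the set of legs and let $A$ be the set of their inner ends. The legs form an edge cut, so each face boundary contains an even number of them. Let $t$ be the number of triangular faces with two legs and let $q$ be the number of quadrilateral faces with four legs. We claim that $t>|A|$.

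Each leg lies in two bounded faces. A non-triangular face $F$ has at most $2(|\partial F|-3)$ legs, unless it is one of the $q$ quadrilaterals, which have two more than this. (For $|\partial F|\geq5$ use $\lfloor|\partial F|/2\rfloor\leq|\partial F|-3$.) So, by Lemma \ref{l:basic}$(ii)$,
\begin{equation}\label{e:legs}
|L|\leq t+(|C|-3)+q.
\end{equation}

Each edge of $C$ lies in a bounded triangular face. Since $C$ has no chords and $G\neq K_3$, the other two edges of this face are legs. These $|C|$ triangles and the $q$ quadrilaterals are therefore distinct bounded faces of the connected plane graph $C\cup L$. By Euler's formula,
\begin{equation}\label{e:faces}
|C|+q\leq |L|-|A|+1.
\end{equation}
Adding \eqref{e:legs} and \eqref{e:faces} gives $t\geq|A|+2$, which proves the claim.

Each of the $t$ triangles has a \emph{source} in $A$, meaning a vertex which is the tail of both of its edges in that triangle. Indeed, legs point towards $C$, so the source is the inner vertex of the triangle if there is only one, and is the tail of the edge joining the inner vertices if there are two. Since $t>|A|$, some vertex $u$ is the source of two of these triangles. They use different pairs from the three edges with tail $u$, so they have the form $uvx$ and $uvy$ with $x\neq y$. The edge $uv$ is admissible of type $TT$.
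\end{proof}

\subsection{Contracting admissible edges}

\begin{lemma}\label{l:contract}
Let $uv$ be an admissible edge of a $3$-oriented graph $G$.
\begin{enumerate}[(i)]
\item For type $TT$ the only common neighbours of $u$ and $v$ are $x$ and $y$. For type $BH$ there are no common neighbours.
\item The plane graph $G/uv$ has a $3$-orientation.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Suppose that $z$ is any other common neighbour. One of the two faces at $uv$ lies inside the $3$-cycle $uvz$. For type $BH$ this must be the bounded one, which is non-triangular. For type $TT$ it is, say, $uvx$, and then $ux$ is an edge inside the cycle with its tail on the cycle. Both conclusions contradict Lemma \ref{l:basic}$(iii)$.

$(ii)$ We use $(i)$ to see which edges are merged. For type $TT$ the contraction deletes the inner vertex $u$ and its three outgoing edges, and redirects the edges entering $u$ to $v$. The outer cycle and all remaining out-degrees are unchanged. For type $BH$ we have $|C|\geq4$ by $(i)$. The contraction shortens $C$ by one edge and merges no edges, and every inner edge keeps its tail.
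\end{proof}

\begin{prop}\label{p:construct}
Let $G$ be a face graph, drawn in the plane so that no bounded face has the same label as the unbounded face. If $G$ has a $3$-orientation then $G^\dagger$ can be obtained from $K_3$ by vertex splitting alone.
\end{prop}

The condition on labels is regarded as satisfied when the unbounded face is a triangle.

\begin{proof}
We use induction on $|V(G)|$, the case $G=K_3$ being trivial. By Lemma \ref{l:key} there is an admissible edge $uv$. By Lemmas \ref{l:contract} and \ref{l:basic}, the graph $G'=G/uv$ has a $3$-orientation and is $2$-connected. Its faces correspond to those of $G$, apart from the two triangles which collapse for type $TT$. Let the non-triangular ones inherit their labels. Then $G'$ is a face graph to which the induction hypothesis applies, and it suffices to obtain $G^\dagger$ from $(G')^\dagger$ by vertex splitting.

The only faces of $G$ containing both $u$ and $v$ are the two faces at the edge $uv$. Any other would become a face of the $2$-connected graph $G'$ whose boundary walk repeats a vertex. For type $TT$ neither face at $uv$ is labelled. For type $BH$ both are labelled, since $|C|\geq4$, and exactly one has the label $B$. By Lemma \ref{l:contract}$(i)$, it follows that $u$ and $v$ have exactly two common neighbours in $G^\dagger$. These are $x$ and $y$ for type $TT$, and the poles of the $B$-labelled face for type $BH$. Hence $G^\dagger$ is obtained from $G^\dagger/uv$ by a vertex splitting.

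Finally, $G^\dagger/uv=(G')^\dagger$ unless the contraction turns a $B$-labelled quadrilateral into a triangle. In that case $G^\dagger/uv$ is obtained from $(G')^\dagger$ by joining two new vertices to this triangle, that is, by two more vertex splittings.
\end{proof}

\section{Girth inequalities}\label{Sect_GI}

\subsection{The index of a side}
Let $D$ be a side of a cycle in a face graph $G$. Its \emph{index} is
\[
\ind(D)=\sum_{B\subseteq D}(|\partial B|-3)-\sum_{H\subseteq D}(|\partial H|-3),
\]
where the sums run over the $B$-labelled and the $H$-labelled faces in $D$ respectively.

\begin{definition}
The \emph{girth inequalities} hold for $G$, and for the block and hole graphs on $G$, if $|c|\geq|\ind(D)|+3$ for every cycle $c$ of $G$ and both sides $D$ of $c$.
\end{definition}

Taking both sides is the same as taking the inside of $c$ for every choice of unbounded face, which is the formulation in \cite{ckp}.

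\begin{prop}\label{p:girth}
The girth inequalities hold for every $(3,6)$-tight block and hole graph $\hat{G}$.
\end{prop}

\begin{proof}
Let $D$ and $D'$ be the sides of a cycle $c$ in $G$. Let $\hat{G}_D$ consist of $c$, the vertices and edges of $G$ in $D$, and the blocks of the $B$-labelled faces in $D$. Attaching a block to a face $B$ changes the freedom number by $6-2|\partial B|$. So, by \eqref{e:euler},
\[
f(\hat{G}_D)=2|c|-\delta(D)-2\sum_{B\subseteq D}(|\partial B|-3)=|c|+3-\ind(D).
\]
Since $f(\hat{G}_D)\geq6$ we have $\ind(D)\leq|c|-3$, and likewise $\ind(D')\leq|c|-3$. Also,
\[
6=f(\hat{G})=f(\hat{G}_D)+f(\hat{G}_{D'})-2|c|=6-\ind(D)-\ind(D').
\]
Thus $\ind(D')=-\ind(D)$ and the result follows.
\end{proof}

\subsection{One block or one hole}

\begin{prop}\label{p:orient}
Let $G$ be a face graph in which one of the two labels occurs exactly once, drawn in the plane with that label on the unbounded face. If the girth inequalities hold then $G$ has a $3$-orientation.
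\end{prop}

\begin{proof}
Exchanging the labels does not affect the girth inequalities, so we may assume that the unbounded face is the only $B$-labelled face. Let $C$ be its boundary. By \eqref{e:euler}, the girth inequality for the bounded side of a cycle $c$ says that $\delta(c)\geq0$. Now take any bounded face $F$. The side of $\partial F$ other than $F$ has index $\delta(C)+|\partial F|-3$, again by \eqref{e:euler}, and its girth inequality gives $\delta(C)\leq0$. Hence $\delta(C)=0$, that is, $f(G)=f(C)$.

Among the subgraphs of $G$ containing $C$, choose $J$ with $f(J)$ as small as possible. By Lemma \ref{l:2conn} it is $2$-connected, so its bounded faces are the insides of cycles $c_1,\dots,c_r$. Each vertex or edge of $G$ which is not in $J$ lies inside exactly one of these cycles. Therefore
\[
f(J)=f(G)+\delta(c_1)+\dots+\delta(c_r)\geq f(C).
\]
It follows that $f(C\cup X)\geq f(C)$ for every set $X$ of inner edges. In other words, the edges of $X$ are incident with at least $|X|/3$ inner vertices.

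Form a bipartite graph by joining each inner edge to three copies of each of its inner ends. We have shown that every set $X$ of inner edges has at least $|X|$ neighbours. By Hall's theorem some matching covers all the inner edges, and since $\delta(C)=0$ it also covers all the copies. Direct each inner edge away from the vertex to which it is matched.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The implication $(i)\Rightarrow(ii)$ is Maxwell's count, recalled in the Appendix, and $(ii)\Rightarrow(iv)$ is Proposition \ref{p:girth}.

Assume $(iv)$, and draw the face graph $G$ with the face of the single block, or the single hole, unbounded. By Proposition \ref{p:orient} there is a $3$-orientation, so by Proposition \ref{p:construct} the graph $G^\dagger$ is obtained from $K_3$ by vertex splitting. Substituting the blocks of $\hat{G}$ for those of $G^\dagger$ gives $(iii)$.

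Finally, $K_3$ is minimally $3$-rigid, and so $(iii)\Rightarrow(i)$ follows from Lemmas \ref{l:split} and \ref{l:subs}.
\end{proof}

\begin{remark}
The proof is effective. One bipartite matching computation produces the $3$-orientation. After that each contraction is recognised locally, and no sparsity or girth condition has to be tested again.
\end{remark}

\section{Appendix}

The material here is standard and is included to keep the proof self-contained. Let $J=(V,E)$ be a graph with $|V|\geq3$ and let $p:V\to\bR^3$. An \emph{infinitesimal flex} of $(J,p)$ is a solution $m:V\to\bR^3$ of the linear equations
\[
(m(a)-m(b))\cdot(p(a)-p(b))=0,\qquad ab\in E.
\]
The matrix of this system is the \emph{rigidity matrix}, and its rank is greatest when $p$ is generic. For generic $p$ the infinitesimal isometries of $\bR^3$ give a $6$-dimensional space of \emph{trivial} flexes, and a trivial flex which vanishes at three vertices is zero. So the rank never exceeds $3|V|-6$, and $J$ is \emph{$3$-rigid} if this value is attained for some $p$, or equivalently for all generic $p$.

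A $3$-rigid graph is thus minimally $3$-rigid exactly when the rows of its generic rigidity matrix are independent, that is, when $f(J)=6$. In this case $J$ is simple, and the rank bound applied to its subgraphs shows that it is $(3,6)$-tight. This is Maxwell's count.

\subsection{Vertex splitting}

\begin{lemma}[Whiteley \cite{whi-vertex}]\label{l:split}
If $J$ is minimally $3$-rigid and $J'$ is obtained from $J$ by a vertex splitting, then $J'$ is minimally $3$-rigid.
\end{lemma}

\begin{proof}
Let $u,v,x,y$ be as in the definition of the move and let $p$ be generic for $J$. Choose $d$ so that $d$, $p(v)-p(x)$, $p(v)-p(y)$ is a basis of $\bR^3$, and put $p(u)=p(v)+\varepsilon d$. Let $M_\varepsilon$ be the rigidity matrix of $J'$ with the equation for $uv$ replaced by $(m(u)-m(v))\cdot d=0$. For $\varepsilon\neq0$ this only rescales a row.

If $M_0m=0$ then the equations for $uv,ux,vx,uy,vy$ show that $m(u)-m(v)$ is orthogonal to the basis. So $m(u)=m(v)$, and $m$ restricts to an infinitesimal flex of $(J,p)$. Hence the kernel of $M_0$ has dimension at most $6$, and the same is true of $M_\varepsilon$ for small $\varepsilon$. Thus $J'$ is $3$-rigid, and $f(J')=f(J)=6$.
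\end{proof}

\subsection{Isostatic block substitution}

\begin{lemma}[Whiteley \cite{whi-poly1}]\label{l:subs}
If $R\cup K\to R\cup K'$ is an isostatic block substitution and $R\cup K$ is minimally $3$-rigid, then so is $R\cup K'$.
\end{lemma}

\begin{proof}
Place all the vertices generically and let $m$ be an infinitesimal flex of $R\cup K'$. After subtracting a trivial flex we may assume that $m$ vanishes on $K'$. Since $R\cap K=R\cap K'$, the restriction of $m$ to $R$ extends by zero to a flex of $R\cup K$. This flex is trivial and vanishes on $K$, so it is zero. Hence $m=0$ and $R\cup K'$ is $3$-rigid. Also $f(K)=f(K')=6$, and so $f(R\cup K')=f(R\cup K)=6$.
\end{proof}

\end{document}
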